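# Infinitely many commensurability classes of fibered hyperbolic 5-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-volume hyperbolic 5-manifolds that fiber over the circle form infinitely many commensurability classes. This answers questions of Italiano–Martelli–Migliorini and of Guo. In fact those of volume $\le V$ form at least $V^{aV}$ classes, which is best possible apart from the constant $a>0$. Our examples are cusped and nonarithmetic, and exponentially many of the classes contain right-angled reflection groups. They are built from two right-angled polyhedra by doubling and gluing, and all the verifications can be done by hand.

## 1 Introduction

This paper establishes two theorems about hyperbolic 5-manifolds. Our hyperbolic manifolds are complete and of finite volume. We say that one *fibers* if it is the interior of a compact manifold that is a bundle over the circle.

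**Theorem 1.1.** *There is $a>0$ such that, for all large $V$, at least $V^{aV}$ pairwise incommensurable nonarithmetic hyperbolic 5-manifolds of volume $\le V$ fiber.*

**Theorem 1.2.** *There is $b>1$ such that, for all large $V$, there are at least $b^V$ right-angled polyhedra in $H^5$ of volume $\le V$ whose reflection groups are nonarithmetic and pairwise incommensurable, and each of which is covered, with degree at most $2\cdot24^5$, by a manifold that fibers.*

The first fibered hyperbolic 5-manifolds were found by Italiano, Martelli and Migliorini [12]. Their examples lie in a single arithmetic commensurability class, and they asked how many classes there are. Guo [8] recently showed that in dimension 7 there are infinitely many. Section 6 of [8] also gives infinitely many commensurability classes of right-angled polyhedra in $H^5$, using quadratic forms of discriminants $-1$ and $-2$. It leaves open whether these have fibered covers, and asks whether infinitely many classes fiber in dimension 5. Theorem 1.1 answers the last question. Our two building blocks have the same two discriminants, and we claim no novelty for the blocks themselves.

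There are at most $V^{a'V}$ hyperbolic 5-manifolds of volume $\le V$ altogether [5], so the growth rate in Theorem 1.1 cannot be improved. Without the fibering condition this rate is due to Gelander and Levit [6]. Exponentially many commensurability classes of Coxeter polyhedra were obtained in [4] and [9]. All our manifolds have cusps, and we say nothing about closed ones. We also do not decide whether the particular polyhedra of [8] have fibered covers.

The construction rests on Allcock's doubling trick [1]: reflected copies of a polyhedron, attached along pairwise disjoint walls in the pattern of a tree, again form a Coxeter polyhedron. We apply it to two incommensurable polyhedra $P$ and $Q$ with isometric walls, in the manner of Gromov and Piatetski-Shapiro [7]. The difficulty is that a totally geodesic hypersurface in a hyperbolic 5-manifold has nonzero Euler characteristic, so it cannot be transverse to the fibers. On our gluing hypersurfaces we use the Morse functions of Battista and Martelli [2], which have two kinds of critical point. We arrange that each side of the hypersurface absorbs one kind. For $Q$ this needs a second use of doubling: after doubling across five walls through a vertex, a single case remains to be checked.

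The underlying Morse theory is that of Bestvina–Brady [3] and Jankiewicz–Norin–Wise [13]. Allowing certain adjacent walls to change status together is an idea from [12].

Section 2 describes a class of tilings of $H^5$ by copies of $P$ and $Q$. Section 3 shows that they lead to fibered manifolds, given some explicit collapses that are listed in Section 4. In Section 5 we produce many such tilings and tell them apart.

A *wall* of a polyhedron is a face of codimension one, and a *ridge* is a face of codimension two. Walls *meet* if they intersect in $H^5$ itself. We use the same symbol for a wall and its outward unit normal, or *root*. The *nerve* of a set of walls has a simplex for each subset with a common point. In a right-angled polyhedron, pairwise meeting walls have a common point. The cross-section of a cusp is a cube, so we may speak of opposite walls at a cusp. A *duad* is a set with two elements. We refer to [15] for polyhedra and to [11] for PL topology.

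## 2 Construction of the tilings

Let $c_k$, $k\in\mathbb Z/5$, be a basis of $\mathbb R^{4,1}$ with $c_k\cdot c_k=0$ and $c_k\cdot c_l=-1$ for $k\ne l$. Let $s=\frac12\sum c_k$, and let $e\in\mathbb R^{5,1}$ be a unit vector orthogonal to $\mathbb R^{4,1}$. Put $\Omega=\mathbb Z/5\cup\{\infty\}$. For distinct $k,l\in\mathbb Z/5$ define unit vectors

$$d_{kl}=s-c_k-c_l,\qquad d_{k\infty}=s-c_k+\sqrt2\,e,$$
$$g_k=c_k+e,\qquad p_k=\sqrt2\,c_k+e,\qquad F=p_\infty=-e .$$

The polyhedron $P$ has 16 roots: $F$, the five $g_k$, and the ten $d_{kl}$ with $k,l\in\mathbb Z/5$. The polyhedron $Q$ has 21 roots: the six $p_k$ and the fifteen $d_{kl}$, with $k,l\in\Omega$. We refer to the wall $d_{kl}$ as the duad $kl$.

In each list, the inner product of distinct roots is $0$ or $\le-1$, so both polyhedra are right-angled. Their walls meet as follows.

- Two duads meet just if they have one point in common.
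- The walls $g_k$ and $p_k$ meet just those duads that do not contain $k$. The wall $F$ meets all ten duads of $P$.
- The $g_k$ meet each other but not $F$. No two of the $p_k$ meet.

Every permutation of $\Omega$ preserves the Gram matrix of $Q$, and so acts on $Q$.

**Lemma 2.1.** *Both polyhedra have finite volume. Their cusps, described by their pairs of opposite walls, are these.*

1. *For each $k$, $P$ has a cusp with pairs $\{F,g_k\}$ and the three pairs of disjoint duads avoiding $k$. It also has a cusp with the four pairs $\{g_l,d_{kl}\}$, $l\neq k$.*
2. *For each duad $kl$ of $\Omega$, $Q$ has a cusp $[kl]$ with pairs $\{p_k,p_l\}$ and the three pairs of disjoint duads avoiding $k$ and $l$.*

*Proof.* The polyhedron $P$ is the well-known $P^5$ of [14] and [12, §1.1–1.2]. The walls of $P^5$ are indexed by the even subsets of a five-point set. Our $F$, $d_{kl}$ and $g_k$ correspond to $\emptyset$, $\{k,l\}$ and the complement of $\{k\}$.

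For $Q$ it suffices to find two ends for every edge [15]. Up to symmetry there are three sets of four pairwise meeting walls. The edge $\{01,02,03,04\}$ ends on the walls $0\infty$ and $p_\infty$. The edge $\{p_\infty,01,02,03\}$ ends on the wall $04$ and at the cusp $[4\infty]$. The edge $\{p_\infty,01,02,12\}$ ends at the cusps $[3\infty]$ and $[4\infty]$. ∎

We call $F$ and the six $p_k$ *seams*. All seams are isometric. The ten walls meeting a seam are the duads of a five-point set, and every bijection between two such sets induces an isometry between the seams.

Each of the other walls will be given a *color* in $\mathbb Z/5$ and a *position* in $\{0,\pm1\}$. We begin with the duads of $\Omega$. The three duads of color $i$ are

$$a_i=\{i+2,i-2\},\qquad b_i=\{i+1,i-1\},\qquad q_i=\{i,\infty\},$$

and their positions are $1$, $-1$ and $0$ respectively. This takes care of $Q$.

In $P$ we write $h_j$ for $g_{j+1}$, so its walls are $F$ and the $a_j$, $b_j$, $h_j$. The pairs that do not meet are

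$$a_j\,a_{j+2},\qquad b_j\,b_{j+1},\qquad a_j\,b_j,\qquad h_j\text{ with any of }F,\ a_{j-1},\ a_{j-2},\ b_j,\ b_{j+2}. \tag{2.1}$$

We use seven copies of $P$, called $P_+$, $P_-$ and $P_k$ for $k\in\mathbb Z/5$. They correspond to the following injections $\sigma\colon\mathbb Z/5\to\Omega$:

$$\sigma_+(j)=j,\qquad\sigma_-(j)=2j,\qquad\sigma_k(j)=k+1/j .$$

In each copy, a duad $d$ receives the *label* $\sigma(d)$, and takes the color and position of its label. The wall $h_j$ takes the same color and position as the wall $a_j$. The duads of $Q$ are their own labels.

The labels of the walls $(a_j,b_j)$ are $(a_j,b_j)$ in $P_+$ and $(b_{2j},a_{2j})$ in $P_-$. In $P_0$, for $j=0,\dots,4$, they are

$$(a_0,b_0),\quad(b_3,q_3),\quad(q_4,a_4),\quad(q_1,a_1),\quad(b_2,q_2),$$

and for $P_k$ one adds $k$ to these subscripts. So in every copy the five color classes are the sets $\{a_j,b_j,h_j\}$, and $a_j$ and $b_j$ have different positions. The only walls of the same color that meet are $a_j$ and $h_j$.

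Finally, each of our eight models has a *center* $u\in\mathbb R^5$, whose coordinates are indexed by the colors.

- For $Q$ we take $u=0$.
- For $P_\pm$ we take $u=\pm(\frac12,\dots,\frac12)$.
- For $P_k$ we take $u_k=\frac12$. For $i\ne k$, the walls of color $i$ have two positions, $0$ and one of $\pm1$. We take $u_i=\pm\frac1{10}$, with the same sign.

Thus, in every copy of $P$, the coordinate $u_i$ lies strictly between the two positions of color $i$.

A *tile* is a polyhedron in $H^5$, marked by an isometry with one of the eight models. A face-to-face tiling of $H^5$ is *admissible* if it satisfies two conditions.

1. Across a colored wall of a tile lies its mirror image, with the mirror-image marking.
2. Across a seam, the two tiles are $Q$ and $P_k$ (meeting along $p_k$ and $F$), or $Q$ and $P_-$ (along $p_\infty$ and $F$), or $P_+$ and $P_-$ (along $F$). In each case walls with equal labels continue one another.

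A *symmetry* of a tiling is required to preserve the markings, so symmetries act freely on tiles.

**Theorem 2.2.** *Suppose $\Gamma$ is a group of symmetries of an admissible tiling, with finitely many orbits of tiles. Then $\Gamma$ has a torsion-free subgroup $\Gamma_0$ of index at most $2\cdot24^5$ such that $H^5/\Gamma_0$ fibers.*

**Example 2.3.** Let $R$ be the union of $Q$ and $P_0,\dots,P_4$, attached along $p_0,\dots,p_4$. It is a right-angled polyhedron with one remaining seam. Attaching $P_-$ there gives a right-angled polyhedron with 45 walls, and Theorem 2.2 applies to its reflection group. This group is nonarithmetic by Theorem 5.1.

## 3 Heights and fibering

Fix an admissible tiling. We will assign heights to the tiles, modify the tiles slightly, and then add them in order of height.

Let $E$ be the direct product of $\mathbb Z/2$ and the group generated by the reflections $y_i\mapsto2n-y_i$ of $\mathbb R^5$, where $n\in\mathbb Z$. The factor $\mathbb Z/2$ acts trivially on $\mathbb R^5$. For a wall $w$ of color $i$ and position $n$, let $r_w\in E$ be this reflection, multiplied by the generator of $\mathbb Z/2$ if $w$ is one of the $h_j$. For a seam let $r_w=1$.

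Choose a base tile. For a tile $T$, let $\rho_T$ be the product of the $r_w$ over the walls crossed by a path from the base tile to $T$. This is well defined, because a loop around a ridge contributes $r_wr_{w'}r_wr_{w'}$ with $r_w$ and $r_{w'}$ commuting. There is then a homomorphism $\rho\colon\Gamma\to E$ with $\rho_{\gamma T}=\rho(\gamma)\rho_T$.

The *location* of $T$ is $\rho_T(u)$, where $u$ is its center, and its *height* is the sum of the coordinates of its location. The sum of the coordinates of $\rho_T(y)$ has the form $\text{constant}-\sum x_iy_i$ with $x_i=\pm1$. We call the $x_i$ the *signs* of $T$.

Crossing a wall $w$ of color $i$ and position $n$ reverses $x_i$, preserves the other signs, and changes the height by

$$\delta_w=-2x_i(n-u_i). \tag{3.1}$$

Crossing a seam into a tile with center $u'$ preserves the signs and changes the height by

$$-\textstyle\sum_i x_i(u_i'-u_i). \tag{3.2}$$

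These changes are nonzero, except for the walls $q_i$ of a $Q$-tile.

Choose small horoballs at the cusps of the models, invariant under their isometry groups and matching along seams. Removing them from $H^5$ leaves a manifold with boundary $\overline H$, tiled by compact simple polytopes. We work in the PL category, and divide $\overline H$ into *cells* of three kinds.

*Clusters.* The five walls $q_i$ of a $Q$-tile pass through one vertex. Doubling across them in turn gives a right-angled polyhedron made of 32 tiles, all with the same location. With its cusps truncated, this is a cell.

*Ridge cells.* Call the ridges $a_j\cap h_j$ of the $P$-tiles *special*. By (2.1), the walls meeting both $a_0$ and $h_0$ are

$$b_1,\ a_1,\ h_3,\ b_3,\ b_4,\ h_4 . \tag{3.3}$$

So the special ridges of a tile are disjoint from each other and from its seam. Four tiles surround a special ridge, and their heights alternate between two values. Shave a thin wedge off each of them along the ridge. The four wedges form a cell, which is the product of the truncated ridge and a square. Its center is got from that of the tiles by replacing $u_i$ with $n$, where $i$ and $n$ are the color and position of $a_j$. All four tiles then give it the same location, and its height is the mean of their two heights.

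*Shaved tiles.* What is left of each $P$-tile is a cell, with the location of the tile.

Every cell has the face structure of a simple polytope. Its facets in $\partial\overline H$ are its *boundary facets*. Any other facet is called *lower* if the cells across it have smaller height. The only facets with several cells across them are the walls of a cluster made of seams $p_k$, $k\neq\infty$. There (3.2) has the sign of $-x_k$, since $\frac12>\frac4{10}$, and $x_k$ is constant along the wall. So the cells across a facet that is not lower are all higher.

**Lemma 3.1.** *If a point $y$ of a cell $c$ lies on no lower facet of $c$, then every other cell containing $y$ is higher than $c$.*

*Proof.* Suppose first that $y$ lies in no ridge cell, and let $T$ be a tile of $c$ containing $y$. The colored walls of $T$ through $y$ have distinct colors. So crossing any set of them changes the height by the sum of the corresponding $\delta_w$. Each $\delta_w$ is positive, unless $w$ is interior to $c$, when it is zero. This proves the lemma if $y$ is on no seam.

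If $y$ is on a seam, the tile $T'$ across it is higher than $T$. Let $\delta'_w$ be the numbers (3.1) for $T'$. If $w$ has position $\pm1$, then $\delta'_w$ has the sign of $\delta_w$. If $w$ has position $0$, then either $T'$ is a $Q$-tile and $\delta'_w=0$, or $w$ is interior to $c$. In the last case, reflecting $T$ and $T'$ in $w$ reverses $\delta'_w$ and preserves the other $\delta'$. So we may choose $T$ to make every $\delta'_w\ge0$. Then all tiles at $y$ beyond the seam are at least as high as $T'$.

Now suppose $y$ lies in a ridge cell. It is on no seam. Apart from the two walls defining the ridge, the walls through $y$ have distinct colors, different from the color of the ridge. Near $y$ the cells form the product of the arrangement of these walls with a planar figure, and heights add. In the planar figure at most three cells contain the point, and any two of them share a side through it. The lemma follows. ∎

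**Lemma 3.2.** *The lower facets of any cell form a PL 4-ball, which meets each boundary facet of the cell in a PL 3-ball.*

We prove this in the next section.

*Proof of Theorem 2.2, given Lemma 3.2.* The translations by $24\mathbb Z^5$, with trivial $\mathbb Z/2$ component, form a subgroup of index $2\cdot24^5$ in $E$. Let $\Gamma_0$ be its preimage under $\rho$.

If tiles $T$ and $T'$ share a point, then $\rho_T^{-1}\rho_{T'}$ is the product of the $r_w$ over a set $J$ of pairwise meeting walls. On each coordinate this acts trivially or by reflection about $0$ or $\pm1$. All centers lie in $[-1,1]^5$. So the locations of touching cells or tiles differ by at most 4 in each coordinate, and their heights differ by at most 20.

Suppose $\gamma\in\Gamma_0$ carries a cell or tile to one that touches it. We claim that $\gamma=1$. By the bound just given, $\rho(\gamma)=1$. Distinct touching clusters have different locations, all tiles of one cluster share a vertex, and touching ridge cells surround touching ridges. So in every case $\gamma$ carries some tile to one that touches it. The corresponding set $J$ contains no seam, since $\gamma$ preserves the model of a tile. The product of its $r_w$ is trivial, so each color in $J$ occurs twice. By (3.3), $J$ is empty or is a pair $\{a_j,h_j\}$. The factor $\mathbb Z/2$ excludes the latter, which proves the claim. In particular $\Gamma_0$ is torsion-free.

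Each $\gamma\in\Gamma_0$ adds a constant $\phi(\gamma)\in24\mathbb Z$ to all heights. The homomorphism $\phi$ is nonzero, because every cell has a lower neighbor and there are finitely many orbits of cells. Let $\widetilde M=\overline H/\ker\phi$, and let $t$ be the generator of $\Gamma_0/\ker\phi$ that raises heights. By the claim, the cells embed in $\widetilde M$. Only finitely many cells of $\widetilde M$ have heights in any bounded interval. List them in order of height, breaking ties arbitrarily.

By Lemmas 3.1 and 3.2, each cell meets the union of its predecessors in a 4-ball in its boundary. Each boundary facet meets that union in a 3-ball. Every point lies in finitely many cells, and gluing two manifolds along a codimension zero submanifold of their boundaries gives a manifold. Hence the union $X$ of the cells of height $\le0$ is a 5-manifold, and $X\cap\partial\widetilde M$ is a 4-manifold. By Newman's theorem on complements of balls, the frontier $\Sigma$ of $X$ is a compact properly embedded 4-manifold, and the closure of $\widetilde M\setminus X$ is a manifold too.

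Since $t$ raises heights by at least $24>20$, the manifolds $\Sigma$ and $t\Sigma$ are disjoint. The cells of $tX$ that are not in $X$ therefore form a compact manifold $W$ with boundary $\Sigma\cup B\cup t\Sigma$, where $B=W\cap\partial\widetilde M$. Collapse these cells onto their lower balls, from the top down. This shows that $W$ collapses to $\Sigma$, and similarly $B$ collapses to $\partial\Sigma$.

By uniqueness of regular neighborhoods [11, Theorem 2.11], $W\cong\Sigma\times[0,1]$ and $B$ is a collar on $\partial\Sigma$. By uniqueness of collars we may suppose that $B=\partial\Sigma\times[0,1]$. Then $t\Sigma=\Sigma\times\{1\}$, so $\overline H/\Gamma_0=\widetilde M/\langle t\rangle$ is a mapping torus. In this dimension a PL fibration can be smoothed [10], just as in [12]. ∎

## 4 Explicit collapses

Here we prove Lemma 3.2. A union of facets of a simple polytope is a regular neighborhood of its nerve in the boundary sphere. So it is a ball if the nerve is collapsible. Cones are collapsible, and deleting a vertex with collapsible link is a collapse.

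For a boundary facet it is enough to find two opposite walls at the cusp, exactly one of which is lower. That wall is then the apex of a cone.

**Shaved tiles.** The facet created along $a_j\cap h_j$ is lower just when $a_j$ and $h_j$ are. So shaving only subdivides the nerves, and we may ignore it.

Let $S$ be the set of $j$ for which $a_j$ is lower. By (3.1), the lower colored walls are $a_j$ and $h_j$ for $j\in S$, and $b_j$ for $j\notin S$. By (3.2), the seam $F$ of $P_\pm$ is lower just if $|S|\le2$, and that of $P_k$ is lower just if $0\notin S$. All we need is that $F$ is lower when $S=\emptyset$, and is not lower when $S=\mathbb Z/5$.

Table 4.1 lists the sets $S$ up to translation, and is checked against (2.1). In the six middle rows $F$ may or may not be lower, and it is to be deleted only if present.

| $S$ | delete | apex of the deleted vertex's link | apex of what remains |
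|---|---|---|---|
| $\emptyset$ | | | $F$ |
| $0$ | | | $a_0$ |
| $01$ | | | $a_1$ |
| $02$ | | | $b_1$ |
| $023$ | | | $b_1$ |
| $012$ | $F$ | $a_1$ | $h_0$ |
| $1234$ | $F$, $a_1$ | $b_0$, $b_0$ | $h_2$ |
| $01234$ | $a_3$, $a_4$ | $h_2$, $h_3$ | $h_0$ |

*Table 4.1. Collapsing the nerve of the lower walls of a $P$-tile.*

By Lemma 2.1, every cusp has an opposite pair $\{a_j,b_j\}$ or $\{h_j,b_j\}$. Exactly one member of such a pair is lower.

For later use, note that in each of the six middle rows some lower duad meets all the other lower duads. These duads are $a_0$, $a_1$, $b_1$, $b_1$, $a_1$ and $b_0$ respectively.

**Ridge cells.** We may take the ridge to be $a_0\cap h_0$. Two of the walls (3.3) fail to meet just if they are consecutive in that list, read cyclically as a hexagon. Exactly one wall is lower in each of the pairs

$$\{b_1,a_1\},\qquad\{h_3,b_3\},\qquad\{b_4,h_4\}. \tag{4.1}$$

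So each of the three lower walls misses at most one of the other two. Since three is odd, one of them meets both. The nerve for the ridge cell is the join of this cone with two points, which come from the two lower sides of the square. So it is a cone.

At each cusp of the ridge, the two pairs of opposite walls are opposite sides of the hexagon. One of these sides appears in (4.1), as required.

**Clusters.** The 32 tiles of a cluster realize all 32 sign vectors $x=x_0x_1x_2x_3x_4$, so all clusters look alike. A wall of $Q$ continues across $q_i$ just if it meets $q_i$. Hence the walls of a cluster are as follows.

- There are eight copies of each duad $kl$ of $\mathbb Z/5$, indexed by the three signs $x_i$ with $i\ne k,l$. We write such a wall as a word of five symbols, with stars in places $k$ and $l$. Two of these words meet just if they have exactly one star in common and agree wherever both have signs.
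- There are two copies of each $p_k$ with $k\ne\infty$, indexed by $x_k$. Each meets the starred words that have its sign in place $k$.
- There are 32 copies of $p_\infty$, which we write as words without stars. Each meets the starred words that agree with it.

No two walls of the last two kinds meet.

By (3.1) and (3.2), a copy of $a_i$ is lower just if $x_i=+$, and a copy of $b_i$ just if $x_i=-$. A copy of $p_\infty$ is lower just if $\sum x_i<0$. The lower copy of $p_k$ is the one with $x_k=+$, and from now on we call it $p_k$.

If $x$ is not constant, the link of the word $x$ in the nerve is a cone, by the remark following Table 4.1. So we may delete all the lower copies of $p_\infty$ except `-----`. The other remaining vertices are the five $p_k$ and the cyclic rotations of the eight words

`++**+`, `+-**+`, `++**-`, `+-**-`, `-*++*`, `-*-+*`, `-*+-*`, `-*--*`.

We delete vertices in the order given in Table 4.2. Each row stands for five deletions, related by rotation. The link is taken in the complex left by the previous rows.

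| | delete | vertices of the link | the link is |
|---|---|---|---|
| 1 | `++**+` | `+*-*+`, `+**++`, `+**-+`, `++*-*`, `+++**`, `++-**`, $p_4$, $p_0$, $p_1$ | collapsible (see below) |
| 2 | `-*++*` | `**++-`, `*-++*`, `-++**`, `-**++`, $p_2$, $p_3$ | two triangles sharing an edge, with two pendant edges |
| 3 | `+-**+` | `+**-+`, `*-*-+`, `+-*-*`, $p_0$, $p_4$ | a cone with apex the first word |
| 4 | `++**-` | $p_1$, `*+-*-`, `+*-*-`, $p_0$ | a path, in this order |
| 5 | `-*-+*` | $p_3$, `**-+-`, `-*-*-`, `-+-**`, `-*-*+` | a path, in this order |
| 6 | `-*+-*` | $p_2$, `*-+-*`, `--*-*`, `-**-+` | a path, in this order |
| 7 | $p_0$ | `+-**-` | a point |
| 8 | `+-**-` | `*-*--`, `*--*-` | an edge |

*Table 4.2. Collapsing the nerve of the lower walls of a cluster.*

Inside the link in row 1, the links of $p_4$ and $p_1$ are cones, with apexes `+*-*+` and `++*-*` respectively. Deleting $p_4$ and $p_1$ leaves a cone with apex $p_0$. This is the only row whose link contains rotations of the word being deleted, and the argument is unaffected if they are already gone.

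After row 8 we are left with `-----` and the five rotations of `-*--*`. These form a cone with apex `-----`.

It remains to treat the cusps. A cusp of the cluster of type $[k\infty]$ belongs to a single tile. Its walls $a_k$ and $b_k$ are opposite, and exactly one is lower.

Consider a cusp of type $[kl]$ with $k,l\ne\infty$. Let $i$ be the color of the duad $kl$, and let $d$ be the other one of $a_i$ and $b_i$. In $Q$, the wall $d$ is opposite to $q_i$ at this cusp. So in the cluster two copies of $d$, with different values of $x_i$, are opposite. Exactly one of them is lower. This completes the proof of Lemma 3.2. ∎

## 5 Doubling and commensurability

Let $D_\pm$ be obtained by doubling $P_\pm$ across $h_0$, and then doubling the result across the wall that extends $h_1$. It is a right-angled polyhedron made of four tiles. Since $F$ meets neither $h_0$ nor $h_1$, it has four pairwise disjoint seams.

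By a *pattern* we mean a finite connected bipartite graph $G$, possibly with multiple edges, in which every vertex has valence 1 or 4 and one vertex of valence 1 is distinguished. Call a vertex positive if it is on the same side of the bipartition as the distinguished vertex, and negative otherwise.

Put the polyhedron $R$ of Example 2.3 at the distinguished vertex. At every other vertex put $P_\pm$ or $D_\pm$, according to its sign and valence. Assign the seams to the edges in any way, and glue them so that labels match.

The result is a hyperbolic manifold with right-angled corners. It is complete, because the horoballs of Section 3 match. Declaring its walls to be mirrors gives a finite-volume orbifold $H^5/\Gamma_G$. Its tiles lift to an admissible tiling $\mathcal T_G$, and $\Gamma_G$ is transitive on the $Q$-tiles. Since symmetries act freely on tiles, $\Gamma_G$ is the full symmetry group of $\mathcal T_G$.

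If $G$ is a tree, the glued space is a right-angled polyhedron, as in [1, Theorem 4.1], and $\Gamma_G$ is its reflection group.

**Theorem 5.1.** *Every $\Gamma_G$ is nonarithmetic. There is a constant $C$ such that each commensurability class contains $\Gamma_G$ for at most $C$ isomorphism types of pattern $G$.*

*Proof of Theorems 1.1 and 1.2, given Theorem 5.1.* The covolume of $\Gamma_G$ is at most a constant times the number of vertices of $G$. By Theorem 2.2, the same holds for the volume of a fibered manifold covering $H^5/\Gamma_G$. So it suffices to count patterns.

The number of trees with all valences 1 or 4 grows exponentially with the number of vertices. This proves Theorem 1.2.

For Theorem 1.1, start with a cycle of length $2m$, and add two perfect matchings between its odd and even vertices. There are $(m!)^2$ ways to do this. A given abstract graph arises at most $2m\cdot4^{4m}$ times, since a starting vertex and a coloring of the edges by four colors recover all the choices. Cut one edge that is not on the cycle, and attach a vertex of valence 1 to each loose end. Distinguishing one of these gives a pattern, from which the graph can be recovered. So there are at least $(m!)^2/(2m\cdot4^{4m})$ patterns with $2m+2$ vertices, and this exceeds $m^m$ for large $m$. ∎

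To prove Theorem 5.1 we use two standard facts. First, a totally geodesic subspace of dimension $\ge2$, whose orbit under a lattice is locally finite, has finite volume modulo its stabilizer.

The second is from [7, §1.7]. Suppose a torsion-free discrete group $\Delta$ preserves a convex set $Y\subseteq H^n$, $n\ge3$, with nonempty interior, whose boundary is a locally finite union of disjoint hyperplanes. If $Y/\Delta$ and its boundary have finite volume, then the Zariski closure of $\Delta$ contains $SO(n,1)$. (When $Y=H^n$ this is Borel's density theorem.) In particular $\Delta$ acts absolutely irreducibly on $\mathbb R^{n,1}$. By Burnside's theorem, any two rational forms of $\mathbb R^{n,1}$ preserved by $\Delta$ are then scalar multiples of one another. By a rational form we mean the $\mathbb Q$-span of a basis.

**Lemma 5.2.** *If two admissible tilings $\mathcal T$ and $\mathcal T'$ have a lattice $\Gamma$ of symmetries in common, then the union of the $Q$-tiles is the same for both.*

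*Proof.* We may take $\Gamma$ torsion-free. Call the hyperplane through a seam of a $Q$-tile a *frontier*. All walls meeting a seam are colored and orthogonal to it, and no two seams of a tile meet. So the frontiers of a tiling are pairwise disjoint, and each is a union of seams. They cut $H^5$ into convex *regions*, each consisting entirely of $P$-tiles or entirely of $Q$-tiles.

For a frontier $\Pi$, let $V_\Pi$ be the $\mathbb Q$-span of the ten roots meeting one of its seams. For a region $X$, let $V_X$ be the $\mathbb Q$-span of the 16 roots of one of its $P$-tiles, or of the 15 duad roots of one of its $Q$-tiles. The formulas of Section 2 show that adjacent seams, and adjacent tiles in a region, give the same spaces. So these spaces are well defined, and are invariant under the stabilizers of $\Pi$ and $X$.

If $e$ is a unit normal to $\Pi$, then the spaces for the two regions adjoining $\Pi$ are

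$$V_\Pi\oplus\mathbb Qe\qquad\text{and}\qquad V_\Pi\oplus\mathbb Q\sqrt2\,e . \tag{5.1}$$

Their determinants differ by a factor of 2. As their dimension is even, they are not similar as rational quadratic spaces.

We claim that no frontier $\Pi'$ of $\mathcal T'$ crosses a frontier $\Pi$ of $\mathcal T$. Suppose one does, and let $U$ be the linear span of $\Pi'$. Let $X$ be either region of $\mathcal T$ adjoining $\Pi$. Let $\Delta$ be the subgroup of $\Gamma$ that preserves $X$ and each side of $\Pi'$. The facts above apply to the action of $\Delta$ on $X\cap\Pi'\subseteq\Pi'$. So the fixed vectors of $\Delta$ form the line $U^\perp$. This line, and hence $U$, is therefore rational with respect to $V_X$. Then $U\cap V_X$ is a $\Delta$-invariant rational form of $U$, so it is a multiple of $V_{\Pi'}$.

The two choices of $X$ thus give proportional rational forms of $U$. Both contain the nonzero space $U\cap V_\Pi$, so they are equal. Hence they lie in the intersection of the two spaces (5.1), which is $V_\Pi$. This forces $\Pi'=\Pi$, and the claim follows.

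Now suppose that regions $X$ of $\mathcal T$ and $X'$ of $\mathcal T'$ have an interior point in common. By the claim, $X\cap X'$ is bounded by disjoint hyperplanes. The facts above apply to the common stabilizer of $X$ and $X'$ in $\Gamma$, so $V_X$ and $V_{X'}$ are proportional. Therefore $X$ consists of $Q$-tiles just if $X'$ does. ∎

*Proof of Theorem 5.1.* Let $W_0$ be the group generated by the reflections in the 15 duads of $Q$, and let $X_0$ be the union of the images of $Q$ under $W_0$. Every region of $Q$-tiles is a copy of $X_0$, together with its marked tiling. The isometry group of $X_0$ is discrete, because it permutes a locally finite family of hyperplanes whose normals span $\mathbb R^{5,1}$. Since $Q$ has finite volume, $W_0$ has finite index in this group. Let $C$ be the index.

Given $G$, let $\mathcal A$ be the set of admissible tilings that are preserved by some finite-index subgroup of $\Gamma_G$. By Lemma 5.2 they all have the same regions of $Q$-tiles. Fix one such region. There are at most $C$ possibilities for its marked tiling.

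Each possibility extends to at most one member of $\mathcal A$. Indeed, a tile determines its neighbor across every wall except the seam of $P_-$. There the neighbor is $Q$ or $P_+$, and the regions tell us which. So $|\mathcal A|\le C$.

The commensurator of $\Gamma_G$ permutes $\mathcal A$, and the stabilizer of $\mathcal T_G$ is $\Gamma_G$. Hence $\Gamma_G$ has finite index in its commensurator, so it is not arithmetic.

Finally, if $\Gamma_{G'}$ is commensurable with $\Gamma_G$, then an isometric copy of $\mathcal T_{G'}$ belongs to $\mathcal A$. This tiling determines its symmetry group, and so it determines $G'$. Namely, $G'$ is dual to the decomposition of the quotient along the seams of the $P_-$-tiles, and its distinguished vertex is the piece containing $Q$. So there are at most $C$ possibilities for $G'$. ∎
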